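\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\fol}{\mathrel{\triangleright}}
\newcommand{\restr}{\mathbin{\llcorner}}

\title[Semi-Algebraic Homology and Power Homotopies]{Integral Currents on Semi-Algebraic Sets and Power Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funk proved that the semi-algebraic chains and the integral currents of a semi-algebraic pair have the same homology. We give a short proof, valid for arbitrary semi-algebraic pairs. It does not quote the Lipschitz contraction theorem of Shartser and Valette, and it uses neither the regular vector theorem nor the preparation theorem. Instead we construct a Lipschitz homotopy $g_t$ which raises each of finitely many given semi-algebraic functions to the power $1/t$, up to a controlled factor. The construction needs only cell decomposition and an inequality for polynomials in one variable.
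\end{abstract}

\maketitle

\section{Introduction}

To minimize mass in a homology class, one first has to know that currents compute the right homology. For $A\subset X\subset\R^n$, the integral currents with compact support in these sets define the groups
\begin{equation*}
H^{IC}_k(X,A)=\frac{\{T\in I_k(X)\ :\ \bd T\in I_{k-1}(A)\}}{I_k(A)+\bd I_{k+1}(X)}.
\end{equation*}
H. Federer and W. Fleming \cite{FF} identified them with singular homology for Lipschitz neighborhood retracts. A semi-algebraic set with a cusp is not such a retract. Nevertheless Q. Funk \cite[Theorem 4.3]{Funk} showed that, for a semi-algebraic pair, $H^{IC}_k(X,A)$ is isomorphic to the homology $H^{SA}_k(X,A)$ of the subcomplex of semi-algebraic chains. The purpose of this paper is to give a simpler proof of that theorem, which is Theorem \ref{thm:main} below.

The proofs known to us all rest on the local Lipschitz contractibility of semi-algebraic sets, due to L. Shartser and G. Valette \cite{SV} (see also \cite{V12, V25}). Funk combines it with a semi-algebraic refinement of the deformation theorem and an induction on the ambient dimension. A quicker route to the comparison with singular homology, pointed out by T. De Pauw and R. Hardt \cite{DH}, is to insert it into the general theorem of De Pauw \cite{DP} (see also A. Mitsuishi \cite{Mit}).

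In either case the difficulty lies in the contraction. The known constructions lift a homotopy of $\R^{n-1}$ to $\R^n$ through a single projection. This requires Valette's regular vector theorem \cite{V05}, which provides a bi-Lipschitz change of coordinates after which all the relevant hypersurfaces lie in Lipschitz graphs with a common direction. It also requires a version of the preparation theorem that survives the change of coordinates, in order to control the gaps between the graphs.

Our main idea is to ask for more, and so obtain an easier induction. Given finitely many semi-algebraic functions $\phi$, we construct a Lipschitz homotopy $g_t$, with $g_1$ the identity, which preserves their signs and satisfies
\begin{equation}\label{eq:power}
C^{-1}|\phi(y)|\ \le\ |\phi(g_t(y))|^{\,t}\ \le\ C\,|\phi(y)|\qquad(0<t\le 1).
\end{equation}
If the functions are the indicator of $X$ and the distance to a point $p\in X$, then $g_t$ contracts a neighborhood of $p$ inside $X$ as $t\to0$. Two features make \eqref{eq:power} easy to arrange.

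\begin{enumerate}
\item The condition passes to sums, products, quotients and roots of nonnegative functions. A crude normal form, proved in Section \ref{sec:normal}, therefore replaces the preparation theorem.
\item A map which satisfies the condition on a set, for sufficiently many functions, can be corrected so as to satisfy it over one more Lipschitz graph. The graphs can thus be treated one at a time, each in its own direction, and the regular vector theorem is not needed. This is done in Section \ref{sec:power}.
\end{enumerate}

\noindent Section \ref{sec:main} then deduces Funk's theorem with one slicing argument and no deformation theorem. Section \ref{sec:mass}, which is not part of the proof, recovers Funk's two applications.

Several ingredients are borrowed. Carrying auxiliary functions through an induction on dimension, and lifting a homotopy to the region between two graphs, are ideas of Valette \cite{V05, V12}. Lemma \ref{lem:cells} and its proof are essentially due to K. Kurdyka \cite{Kur} (see also \cite{Par, Paw}). Section \ref{sec:normal} also uses the classical devices behind Thom's lemma and the Newton polygon, and the stability of $t$-th powers under addition is familiar from tropical geometry. The argument of Section \ref{sec:main} is a direct form of the cosheaf argument in \cite{DP, Mit}. What is new, to our knowledge, is the use of \eqref{eq:power} and the correction procedure of Proposition \ref{prop:correct}. Our homotopy need not be semi-algebraic or injective, so it does not replace Valette's finer description of the Lipschitz conic structure.

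\section{Currents and Semi-Algebraic Chains: Definitions and Standard Facts}
\label{sec:prelim}

For any $U\subset\R^n$, let $I_k(U)$ be the group of $k$-dimensional integral currents with compact support contained in $U$ \cite[4.1.24]{GMT}.

\begin{dfn}
A \emph{semi-algebraic $k$-chain} is a finite sum $\sum n_i\llb V_i\rrb$, where the $n_i$ are integers and the $V_i$ are bounded, oriented, smooth semi-algebraic $k$-manifolds in $\R^n$. The group of those supported in $U$ is $S_k(U)$.
\end{dfn}

The groups $H^{IC}_k(X,A)$ and $H^{SA}_k(X,A)$ are the homology groups of the quotient complexes $I_\ast(X)/I_\ast(A)$ and $S_\ast(X)/S_\ast(A)$. Apart from the elementary theory of semi-algebraic sets, including $C^1$ cylindrical decomposition \cite{BCR, vdD}, the proof uses only the following facts.

\begin{enumerate}
\item[(A)] \emph{Chains} \cite[\S 3]{HLTV}. $S_\ast(U)$ is a subcomplex of $I_\ast(U)$. Semi-algebraic chains are preserved by restriction to semi-algebraic sets and by taking the product with $\llb 0,1\rrb$. Continuous semi-algebraic maps push them forward functorially and commute with $\bd$.

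\item[(B)] \emph{Homotopy formula}. If $T$ is a cycle in $V$ and $h:[0,1]\times V\to U$, then
\begin{equation*}
\bd\, h_\sharp(\llb 0,1\rrb\times T)=(h_1)_\sharp T-(h_0)_\sharp T.
\end{equation*}
This holds for integral currents when $h$ is Lipschitz \cite[4.1.9, 4.1.14]{GMT}. By (A), it holds for semi-algebraic chains when $h$ is continuous and semi-algebraic.

\item[(C)] \emph{Slicing} \cite[4.2.1, 4.3]{GMT}. Let $T\in I_k(\R^n)$ with $k\geq1$, and let $p\in\R^n$. For almost every $r>0$ the open ball $B=B_r(p)$ has the following property: $T\restr B$ is an integral current, and $\bd(T\restr B)-(\bd T)\restr B$ is an integral current supported in $\spt T\cap\bd B$.

\item[(D)] \emph{Local conic structure} \cite[9.3.6]{BCR}. If $X$ is semi-algebraic and $p\in X$, then for all small $\rho$ the set $X\cap B_\rho(p)$ can be contracted in itself to $p$ by a continuous semi-algebraic homotopy.
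\end{enumerate}

Semi-algebraic functions are not assumed continuous unless we say so. The \emph{sign} of a real number is $+$, $-$ or $0$. For nonnegative functions, $f\approx g$ means that $C^{-1}g\le f\le Cg$ for some constant $C$. The middle one of three numbers is written $\med(\alpha,\beta,\gamma)$; it is a Lipschitz function of them.

\section{A Normal Form for Semi-Algebraic Functions}
\label{sec:normal}

\begin{dfn}
The point $\R^0$ is a \emph{Lipschitz cell}. For $d\ge1$, a Lipschitz cell in $\R^d$ is a set which, in some orthonormal coordinates $y=(y',y_d)$, has the form
\begin{equation}\label{eq:cell}
\Lambda=\{y\ :\ y'\in D,\ a(y')<y_d<b(y')\}.
\end{equation}
Here $D$ is a Lipschitz cell in $\R^{d-1}$, the functions $a,b:\R^{d-1}\to\R$ are Lipschitz and semi-algebraic, and $a<b$ on $D$. The last basis vector is the \emph{axis} of $\Lambda$. A \emph{Lipschitz graph} is a set which, in some orthonormal coordinates, is $\{y_d=\xi(y')\}$ with $\xi:\R^{d-1}\to\R$ Lipschitz and semi-algebraic.
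\end{dfn}

By induction on $d$, a Lipschitz cell is bounded, open and semi-algebraic, and its boundary is covered by $2d$ Lipschitz graphs. It is also \emph{quasiconvex}: any two of its points are joined in it by a path whose length is at most a constant times their distance. To see this, lift such a path in $D$ to the graph of $(1-\lambda)a+\lambda b$ through the first point, and finish with a vertical segment.

\begin{lem}[{cf. \cite{Kur}}]\label{lem:cells}
For each $d\geq1$ there is a finite set $E$ of unit vectors with the following property. Every bounded open semi-algebraic set $\Omega\subset\R^d$ contains finitely many disjoint Lipschitz cells, with axes in $E$, whose union is dense in $\Omega$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Given $2d$ unit vectors $\nu_i$, some unit vector is orthogonal to none of them. By compactness there are therefore a finite set $E$ and an $\epsilon>0$ such that, for any choice of the $\nu_i$, some $e\in E$ has $|e\cdot\nu_i|\ge2\epsilon$ for all $i$.

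We may discard nowhere dense sets and treat disjoint open pieces separately. By cylindrical decomposition we may thus assume that $\Omega$ is an open cylindrical cell
\begin{equation*}
a_i(y_1,\dots,y_{i-1})<y_i<b_i(y_1,\dots,y_{i-1})\qquad(1\le i\le d)
\end{equation*}
with $a_i,b_i$ of class $C^1$. For $i=d,\dots,2$ in turn, subdivide the base cell in $\R^{i-1}$ according to the gradients of $a_i$ and $b_i$. In this way we arrange that the unit normal varies by at most $\epsilon$ on each of the $2d$ hypersurfaces $\{y_i=a_i\}$ and $\{y_i=b_i\}$. These hypersurfaces cover $\bd\Omega$, and some $e\in E$ satisfies $|e\cdot\nu|\geq\epsilon$ for all their unit normals $\nu$.

Now take orthonormal coordinates with last vector $e$, and a $C^1$ cylindrical decomposition compatible with $\Omega$ and the hypersurfaces. Merge the adjacent cells of $\Omega$ over each open base cell $D$. Up to a nowhere dense set, $\Omega$ becomes a disjoint union of sets of the shape \eqref{eq:cell}, in which the graphs of $a,b:D\to\R$ each lie in one of the hypersurfaces. Hence $|\nabla a|,|\nabla b|\le1/\epsilon$. By induction we may take $D$ to be a Lipschitz cell, and quasiconvexity then makes $a$ and $b$ Lipschitz on $D$, say with constant $L$. The formula $\inf_{w\in D}(a(w)+L|y'-w|)$ extends $a$ to a Lipschitz semi-algebraic function on $\R^{d-1}$, and likewise for $b$.
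\end{proof}

The next lemma says that there is no serious cancellation in a polynomial whose derivatives keep their signs.

\begin{lem}\label{lem:poly}
Let $a<b$ and $q(y)=\sum_{j=0}^N c_j(y-a)^j(b-y)^{N-j}$. Suppose that none of $q,q',q'',\dots$ takes both positive and negative values on $(a,b)$. Then, with constants depending only on $N$,
\begin{equation*}
|q(y)|\approx\sum_{j=0}^N |c_j|(y-a)^j(b-y)^{N-j}\qquad(a<y<b).
\end{equation*}
\end{lem}

\begin{proof}
One inequality is trivial. For the other we may assume that $(a,b)=(0,1)$ and, by symmetry, that $y\le\frac12$. The polynomials of degree at most $N$ that satisfy the sign hypothesis on $(0,2)$ form a closed cone. A nonzero member cannot vanish at $1$, since it or one of its derivatives would then have a simple zero there. By compactness, the coefficients of a member are bounded by a constant times the modulus of its value at $1$.

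Write $q(s)=\sum\alpha_is^i$. The polynomial $s\mapsto q(ys)$ lies in the cone, so $\sum|\alpha_i|y^i\le C_N|q(y)|$. Expanding $s^i=s^i(s+(1-s))^{N-i}$ gives $c_j=\sum_{i\le j}\binom{N-i}{j-i}\alpha_i$. Therefore
\begin{equation*}
|c_j|\,y^j(1-y)^{N-j}\le 2^N\sum_{i\le j}|\alpha_i|y^i\le 2^NC_N|q(y)|.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{prop:normal}
Let $\Phi$ be a finite set of semi-algebraic functions $\R^d\to\R$, and let $\Omega$ be an open ball. There are finitely many disjoint Lipschitz cells, with union dense in $\Omega$, on each of which every $\phi\in\Phi$ has constant sign and is either zero or satisfies
\begin{equation*}
|\phi|\approx (F/G)^{1/\ell}.
\end{equation*}
Here $\ell$ is a positive integer, and $F,G$ are positive functions on the cell which, in the notation of \eqref{eq:cell}, have the form
\begin{equation}\label{eq:form}
\sum_{j=0}^N c_j(y')\,\bigl(y_d-a(y')\bigr)^j\,\bigl(b(y')-y_d\bigr)^{N-j}
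\end{equation}
with semi-algebraic coefficients $c_j:\R^{d-1}\to[0,\infty)$.
\end{prop}

\begin{proof}
The graph of $\phi$ has empty interior, so there is an identity $\sum_{j\in J}P_j\phi^j=0$ with $J$ finite and nonempty and with nonzero polynomials $P_j$. Where neither $\phi$ nor any $P_j$ vanishes, the two terms of largest modulus agree in modulus up to a factor $|J|$. At such a point $|\phi|^{j-i}\approx|P_i/P_j|$ for some $i<j$.

Partition $\Omega$ into finitely many semi-algebraic pieces on which the following are constant for every $\phi\in\Phi$: the sign of $\phi$; the signs of all the derivatives $\bd_e^mP_j$ with $e\in E$ and $m\ge0$; and, where it is defined, a valid choice of $(i,j)$. Apply Lemma \ref{lem:cells} to the interior of each piece.

No $P_j$ vanishes on a resulting cell, because its sign is constant on an open set. Expand $P_j(y',\cdot)$ in the basis used in Lemma \ref{lem:poly}, with $N\geq\deg P_j$. The coefficients are semi-algebraic functions of $y'\in D$, and we extend them by zero. Since the axis lies in $E$, that lemma applies on every vertical segment of the cell. It shows that $|P_j|$ is comparable to a function of the form \eqref{eq:form}.
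\end{proof}

\section{Power Homotopies}
\label{sec:power}

The goal of this section is the following.

\begin{thm}\label{thm:power}
Let $Q\subset\R^n$ be a closed ball and $\Phi$ a finite set of semi-algebraic functions $\R^n\to\R$. There are a Lipschitz map $g:[0,1]\times Q\to\R^n$, with $g_1(y)=y$, and a constant $C\geq1$ with the following property. For all $\phi\in\Phi$, $y\in Q$ and $0<t\le1$, the numbers $\phi(g_t(y))$ and $\phi(y)$ have the same sign and satisfy \eqref{eq:power}.
\end{thm}

Fix the set $M=(0,1]\times Q$, and regard the first coordinate $t$ as a function on $M$. This set is convex and bounded, so Lipschitz functions on its subsets are bounded.

\begin{dfn}
For real functions $f,h$ on a set $B\subset M$, write $h\fol f$ on $B$ if $h$ and $f$ have the same sign at each point and $|h|^t\approx|f|$ on $B$. For maps $x,z$ into $\R^d$ and a finite set $\Phi$ of functions on $\R^d$, say that $z$ \emph{$\Phi$-follows} $x$ on $B$ if $\phi\circ z\fol\phi\circ x$ on $B$ for every $\phi\in\Phi$.
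\end{dfn}

Since $0<t\le1$, we have $(\alpha+\beta)^t\approx\alpha^t+\beta^t$ for $\alpha,\beta\geq0$, and $c^t\approx1$ for each constant $c>0$, uniformly in $t$. Hence, among nonnegative functions,
\begin{equation}\label{eq:stable}
\begin{gathered}
\text{$\fol$ is preserved by sums, products, quotients and roots,}\\
\text{and by replacing either side with a comparable function.}
\end{gathered}
\end{equation}

We first solve the problem on a vertical segment. In the next lemma $u$ and $v$ stand for the distances from a point to the ends of a segment, and $w$ for the length of a second segment. We look for the corresponding point of the second segment, at height $\tilde s$.

\begin{lem}\label{lem:split}
Let $B\subset M'\subset M$, and let $u,v,w,s$ be Lipschitz functions on $M'$ with $u,v\ge0$. Suppose that $w\fol u+v$ on $M'$, and that
\begin{equation*}
s\fol u\quad\text{and}\quad w-s\fol v\quad\text{on }B.
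\end{equation*}
Then there is a Lipschitz function $\tilde s$ on $M'$, equal to $s$ on $B$, such that $\tilde s\fol u$ and $w-\tilde s\fol v$ on $M'$.
\end{lem}

\begin{proof}
Let $C\ge1$ be a constant for the three given relations and an upper bound for $u,v,w$. Put $K=4C$. For $f\in\{u,v\}$ define
\begin{equation*}
f_-=(f/K)^{1/t},\qquad f_+=\min\bigl(Kf,\tfrac12\bigr)^{1/t}+K\max\bigl(Kf-\tfrac12,0\bigr).
\end{equation*}
These functions are Lipschitz, because $(r,t)\mapsto r^{1/t}$ has bounded partial derivatives on $[0,\frac12]\times(0,1]$. We have $f_-\le f_+$ and $f_-^{\,t}=f/K$. Also $f_+^{\,t}=Kf$ where $Kf\le\frac12$, and $f_+^{\,t}$ is bounded elsewhere. So $f_-\fol f$ and $f_+\fol f$. Moreover, at any point of $M'$,
\begin{equation}\label{eq:upper}
0\le\lambda\le C\ \text{ and }\ \lambda^t\le 2Cf\quad\Longrightarrow\quad\lambda\le f_+ .
\end{equation}
Indeed, if $Kf\le1$ then $2Cf\le\min(Kf,\frac12)$, and if $Kf\ge1$ then $f_+\ge K/2\geq C$.

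We need a solution of the inequalities
\begin{equation}\label{eq:ineq}
u_-\le \tilde s\le u_+,\qquad v_-\le w-\tilde s\le v_+ .
\end{equation}
On $B$, the function $s$ is a solution, by the choice of $C$ and \eqref{eq:upper}. On all of $M'$ we have
\begin{equation*}
u_-+v_-\le\bigl((u+v)/K\bigr)^{1/t}\le w\le u_++v_+ ,
\end{equation*}
where the last inequality follows from $w^t\le2C\max(u,v)$ and \eqref{eq:upper}. Consequently the Lipschitz functions $\alpha=\max(u_-,w-v_+)$ and $\beta=\min(u_+,w-v_-)$ satisfy $\alpha\le\beta$. Then $\tilde s=\med(\alpha,s,\beta)$ solves \eqref{eq:ineq} on $M'$ and equals $s$ on $B$.
\end{proof}

The statement that we prove by induction is a relative one.

\begin{prop}\label{prop:correct}
Let $x:M\to\R^d$ be Lipschitz, and let $\Phi$ be a finite set of semi-algebraic functions on $\R^d$. There is a finite set $\Psi\supset\Phi$ of semi-algebraic functions with the following property. Whenever $B\subset M$ and a Lipschitz map $z:M\to\R^d$ $\Psi$-follows $x$ on $B$, there is a Lipschitz map $\tilde z:M\to\R^d$ which equals $z$ on $B$ and $\Phi$-follows $x$ on $M$.
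\end{prop}

The proof has two steps. We correct $z$ first over the boundaries of the cells of Proposition \ref{prop:normal}, one graph after another, and then over all the cells simultaneously.

\begin{proof}
We use induction on $d$. For $d=0$ all functions are constant and $\Psi=\Phi$ works. Let $d\ge1$, and fix $x$. Functions of $y'$ will also be regarded as functions of $y=(y',y_d)$.

Call $Y\subset\R^d$ \emph{good} if the proposition holds for every $\Phi$ when its last words ``on $M$'' are replaced by ``on $B\cup x^{-1}(Y)$''. Subsets of good sets are good. So is the union of good sets $Y_1$ and $Y_2$: choose $\Psi_2$ for $(Y_2,\Phi)$, choose $\Psi$ for $(Y_1,\Psi_2)$, and correct first over $Y_1$ and then over $Y_2$.

\smallskip
\noindent\emph{Step 1: a Lipschitz graph $\Gamma=\{y_d=\xi(y')\}$ is good.} Let $\Phi'$ consist of the functions $y'\mapsto\phi(y',\xi(y'))$ with $\phi\in\Phi$. Let $\Psi'$ be the set that the inductive hypothesis gives for $x'$ and $\Phi'$, and put
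\begin{equation*}
\Psi=\Phi\cup\Psi'\cup\{y_d-\xi(y')\}.
\end{equation*}
Suppose that $z$ $\Psi$-follows $x$ on $B$. By induction there is a Lipschitz map $\tilde z':M\to\R^{d-1}$ which equals $z'$ on $B$ and $\Phi'$-follows $x'$ on $M$.

Put $u=x_d-\xi(x')$ and $s=z_d-\xi(z')$. On $B$ we have $|s|\le(C|u|)^{1/t}$ for some $C$, and this is at most $C|u|$ where $C|u|\le1$. As $s$ is bounded, there is a constant $K$ with $|s|\le K|u|$ on all of $B$. The Lipschitz map
\begin{equation*}
\tilde z=\bigl(\tilde z',\ \xi(\tilde z')+\med(-K|u|,\,s,\,K|u|)\bigr)
\end{equation*}
therefore equals $z$ on $B$. On $x^{-1}(\Gamma)$ we have $x=(x',\xi(x'))$ and $\tilde z=(\tilde z',\xi(\tilde z'))$, so $\tilde z$ $\Phi$-follows $x$ there as well.

\smallskip
\noindent\emph{Step 2: the cells.} Apply Proposition \ref{prop:normal} to $\Phi$ and an open ball containing $x(M)$. By Step 1, the union $W$ of the boundaries of the cells is good.

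Write each cell $\Lambda$ in its own coordinates, as in \eqref{eq:cell}. Let $\Phi'_\Lambda$ consist of the indicator of $D$, the function $b-a$, and all the coefficients $c_j$ that occur in \eqref{eq:form} for this cell. Let $\Psi'_\Lambda$ be the set that the inductive hypothesis gives for $x'$ and $\Phi'_\Lambda$. Put
\begin{equation*}
\Theta=\Phi\cup\bigcup_\Lambda\Bigl(\Psi'_\Lambda\cup\{y_d-a(y'),\ b(y')-y_d\}\Bigr),
\end{equation*}
and choose $\Psi$ for the good set $W$ and the family $\Theta$.

Suppose that $z$ $\Psi$-follows $x$ on $B$. After correcting $z$ over $W$ and enlarging $B$, we may assume that $x^{-1}(W)\subset B$ and that $z$ $\Theta$-follows $x$ on $B$. Fix a cell $\Lambda$. By induction there is a Lipschitz map $\tilde z':M\to\R^{d-1}$ which equals $z'$ on $B$ and $\Phi'_\Lambda$-follows $x'$ on $M$. On $M_\Lambda=x^{-1}(\overline\Lambda)$, the functions
\begin{equation*}
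u=x_d-a(x'),\quad v=b(x')-x_d,\quad w=b(\tilde z')-a(\tilde z'),\quad s=z_d-a(z')
\end{equation*}
satisfy the hypotheses of Lemma \ref{lem:split} with respect to $B\cap M_\Lambda$. Take $\tilde s$ from that lemma and define
\begin{equation*}
z_\Lambda=\bigl(\tilde z',\ a(\tilde z')+\tilde s\bigr)\quad\text{on }M_\Lambda .
\end{equation*}
This map is Lipschitz and equals $z$ on $B\cap M_\Lambda$.

On $x^{-1}(\Lambda)$ we have $\tilde z'\in D$ and $0<\tilde s<w$. So $z_\Lambda$ takes values in $\Lambda$ there, and each $\phi\in\Phi$ has the same sign at $z_\Lambda$ as at $x$. Furthermore $c_j(\tilde z')\fol c_j(x')$, $\tilde s\fol u$ and $w-\tilde s\fol v$. By \eqref{eq:stable} and the normal form, $z_\Lambda$ $\Phi$-follows $x$ on $x^{-1}(\Lambda)$.

The finitely many sets $M_\Lambda$ are closed in $M$ and cover it. They overlap only inside $x^{-1}(W)\subset B$, where the maps $z_\Lambda$ agree with $z$. These maps therefore define a single map $\tilde z$ on $M$. It is Lipschitz, because any segment in $M$ splits into finitely many segments each of which has both ends in one $M_\Lambda$. Finally, $\tilde z=z$ on $B$, and $\tilde z$ $\Phi$-follows $x$ on $B$ and on each $x^{-1}(\Lambda)$, hence on $M$.
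\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Let $x(t,y)=y$. The map $z=x$ follows $x$ on $B=\{1\}\times Q$ for any family of functions. Let $g$ be the map $\tilde z$ of Proposition \ref{prop:correct}, extended to $t=0$ by uniform continuity.
\end{proof}

\begin{cor}\label{cor:contract}
Let $X\subset\R^n$ be semi-algebraic and let $p\in X$. There is a constant $C\geq1$ such that, for $0<\rho\le1/C$, the set $X\cap B_\rho(p)$ can be contracted to $p$ by a Lipschitz homotopy with values in $X\cap B_{C\rho}(p)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:power} to $Q=\overline{B_1(p)}$, the indicator of $X$, and the function $|y-p|$. For $y\in X\cap B_\rho(p)$ and $t>0$ we get $g_t(y)\in X$ and
\begin{equation*}
|g_t(y)-p|\le(C|y-p|)^{1/t}\le C|y-p|<C\rho .
\end{equation*}
The second expression tends to $0$ with $t$, so $g_0(y)=p$.
\end{proof}

\section{Comparison of the Two Homology Theories}
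\label{sec:main}

We can now prove Funk's theorem. The sets need not be bounded or locally closed.

\begin{thm}\label{thm:main}
For any semi-algebraic sets $A\subset X\subset\R^n$ and any $k$, the inclusion of semi-algebraic chains in integral currents induces an isomorphism
\begin{equation*}
H^{SA}_k(X,A)\longrightarrow H^{IC}_k(X,A).
\end{equation*}
\end{thm}

Injectivity and surjectivity both come from one statement.

\begin{prop}\label{prop:acyclic}
Let $U$ be a relatively open subset of a semi-algebraic set $X$. If $T\in I_k(U)$ has semi-algebraic boundary, then $T=S+\bd R$ with $S\in S_k(U)$ and $R\in I_{k+1}(U)$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $U$ at once. Integral $0$-currents are finite sums of points, so let $k\ge1$. Call a set $V=X\cap B_\rho(p)$, with $p\in U$, \emph{small} if it contracts to $p$ both semi-algebraically in itself and by a Lipschitz homotopy in $U$. By (D) and Corollary \ref{cor:contract}, each point of $U$ lies in a small set. So $\spt T$ is covered by small sets $V_1,\dots,V_m$, and we use a second induction on $m$.

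Suppose that $m=1$. Let $h$ and $g$ be the semi-algebraic and Lipschitz contractions of $V_1$, equal to the identity at $t=1$ and constant at $t=0$. A constant map annihilates $k$-currents, and hence also their boundaries. By (B), the semi-algebraic chain $S=h_\sharp(\llb0,1\rrb\times\bd T)$ in $V_1$ has boundary $\bd T$. By (B) again, the cycle $T-S$ is the boundary of $R=g_\sharp(\llb0,1\rrb\times(T-S))\in I_{k+1}(U)$.

Suppose that $m>1$, and write $V_1=X\cap B_\rho(p)$ and $W=V_2\cup\dots\cup V_m$. The set $\spt T\setminus W$ is a compact subset of $B_\rho(p)$. Choose a ball $B=B_r(p)$, with $r<\rho$, which contains this set and satisfies (C). Then
\begin{equation*}
L=\bd(T\restr B)-(\bd T)\restr B\ \in\ I_{k-1}(V_1\cap W).
\end{equation*}
By (A), the chain $(\bd T)\restr B$ is semi-algebraic, and hence so is $\bd L$. The induction on $k$ gives $L=S'+\bd R'$ with $S'$ semi-algebraic and $R'\in I_k(V_1\cap W)$. Put
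\begin{equation*}
T_1=T\restr B-R'\in I_k(V_1),\qquad T_2=T-T_1\in I_k(W).
\end{equation*}
The boundaries $\bd T_1=S'+(\bd T)\restr B$ and $\bd T_2=\bd T-\bd T_1$ are semi-algebraic. The induction on $m$ therefore applies to $T_1$ and $T_2$, and we add the two conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $U=X$, Proposition \ref{prop:acyclic} says that the complex $I_\ast(X)/S_\ast(X)$ has zero homology. Hence $H^{SA}_\ast(X)\to H^{IC}_\ast(X)$ is an isomorphism. The same holds for $A$. The five lemma, applied to the two long exact sequences of the pair, completes the proof.
\end{proof}

\begin{rmk}
We have not reduced to compact $X$, as is done in \cite[Remark 4.1]{Funk}, because that reduction is not available for all semi-algebraic sets. For example, let $X=\{y_2>0\}\cup\{0\}\subset\R^2$. The arc $y_2=e^{-1/y_1}$, $0<y_1\le1$, together with the origin, is a compact subset of $X$. By the \L ojasiewicz inequality it lies in no compact semi-algebraic subset of $X$.
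\end{rmk}

\section{Small Cycles and Mass Minimizers}
\label{sec:mass}

Theorem \ref{thm:power} also reduces the two applications in \cite{Funk} directly to the classical case.

\begin{cor}
Let $X\subset\R^n$ be compact and semi-algebraic. Every integral cycle in $X$ of sufficiently small mass bounds in $X$, and every class in $H^{IC}_k(X)$ contains a cycle of least mass.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:power} to the function $\dist(\cdot,X)$ and a ball containing the $1$-neighborhood of $X$. Then $g_t(X)\subset X$ for all $t$, and $g_0$ maps the open $1/C$-neighborhood $U$ of $X$ into $X$. Choose a finite cubical complex $N$ with $X\subset N\subset U$. If a cycle $T$ in $X$ equals $\bd R$ with $R\in I_{k+1}(N)$, then
\begin{equation*}
T=\bd\bigl((g_0)_\sharp R+g_\sharp(\llb0,1\rrb\times T)\bigr),
\end{equation*}
so $T$ bounds in $X$.

In the compact Lipschitz neighborhood retract $N$, cycles of small mass bound, and each homology class is closed under weak limits of sequences with bounded mass \cite[\S 9]{FF}. By the previous paragraph, both properties pass to $X$. The compactness theorem for integral currents and the lower semicontinuity of mass now give a minimizer.
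\end{proof}

\end{document}
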